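# The Strength of QCDCL with Merged Decisions: Capturing Long-Distance Q-Resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clause learning in QCDCL solvers derives clauses in long-distance Q-resolution. Beyersdorff and Böhm found a QCDCL proof system that is p-equivalent to the weaker system Q-resolution, and they later extended this to a restricted form of long-distance Q-resolution.

We give a QCDCL proof system that is p-equivalent to full long-distance Q-resolution. It may decide merged literals, it never skips a propagation, and it needs at most two conflicts per line of the simulated proof. We also show that the gain is exponential. There are formulas with tree-like long-distance refutations of linear length that are exponentially hard for QCDCL with Boolean trails, whatever its decision order, reduction policy and learning scheme.

Two further results of Beyersdorff and Böhm are strengthened. QCDCL with standard unit propagation remains incomparable with Q-resolution when decisions may come in any order. CDCL with any asserting learning scheme simulates a resolution refutation $\pi$ in $n$ variables with $n|\pi|$ conflicts, where the best previous bound was $O(n^2|\pi|)$.

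*Keywords:* QBF, QCDCL, proof complexity, long-distance Q-resolution, CDCL

## 1. Introduction

Conflict-driven clause learning (CDCL) is the main algorithm behind SAT solving, and its strength is well understood. Runs of CDCL yield resolution proofs. Conversely, suitable decisions and restarts allow CDCL to follow any resolution proof with polynomial overhead [1, 17].

For quantified Boolean formulas (QBF) the corresponding algorithm is QCDCL [19]. Its learned clauses are derived in *long-distance Q-resolution* [2, 19]. This calculus extends *Q-resolution* [14] by allowing a clause to contain both literals of a universal variable, which then form a *merged literal*. The analogue of the propositional theorem would be a version of QCDCL that can follow every long-distance proof.

Janota [12] showed that QCDCL with a specific learning scheme cannot even follow all Q-resolution proofs. Beyersdorff and Böhm [4] then modelled QCDCL by proof systems and proved two main theorems. First, standard QCDCL and Q-resolution are incomparable. Second, if decisions may leave the prefix order and propagation does not use universal reduction, then QCDCL is p-equivalent to Q-resolution. Their simulation has size $O(n^3|\pi|)$ and works for every asserting learning scheme.

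Later papers added lower-bound techniques [7], cube learning and pure literals [9], further results on decision orders [10], and dependency schemes [11]. The strongest characterisations we know are due to Böhm and Beyersdorff [8]. They give QCDCL systems for QU-resolution and for a restriction of long-distance Q-resolution, called *modified* long-distance Q-resolution. To our knowledge it has remained open whether this restriction loses any power, and whether some form of QCDCL captures the unrestricted calculus. We answer both questions.

### 1.1. Our contributions

#### 1.1.1. A QCDCL system for the full long-distance calculus

A merged literal stands for a partial strategy of the universal player (cf. [5]). An ordinary trail cannot falsify it, because either truth value satisfies the clause. We therefore let the solver assume that a universal variable follows the strategy stored in one particular clause. This decision falsifies the merged literal in that clause and blocks all other clauses that contain the variable. Conflict analysis is unchanged. We call the resulting system $\mathsf{QCDCL}^{\mathsf{merge}}$.

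**Main result (Theorem 6.5).** *$\mathsf{QCDCL}^{\mathsf{merge}}$ is p-equivalent to long-distance Q-resolution. A refutation $\pi$ in $n$ variables is simulated with at most $2|\pi|$ conflicts and in size $O(n|\pi|)$.*

The simulation chooses only the decisions and restarts. It works for every order of propagation and always learns the last clause of the conflict analysis. Unlike the simulation of Q-resolution in [4], it is not claimed for arbitrary asserting schemes.

#### 1.1.2. Boolean trails do not suffice

If a trail assigns only truth values, an antecedent cannot contain a merged variable left of the literal it propagates. The extracted proofs are therefore *one-sided* (Definition 2.1). This notion is modelled on the modified calculus of [8].

We construct formulas $\mathtt{SwitchEq}_n$ with three quantifier blocks. They have tree-like long-distance refutations of length $O(n)$, but one-sided refutations need $2^{n-1}$ steps (Theorem 5.3). Hence all QCDCL systems of [4, 8, 9, 10] are exponentially hard on these formulas, and so is modified long-distance Q-resolution. In particular, both separations from long-distance Q-resolution asked for at the end of [4] hold.

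#### 1.1.3. Incomparability under arbitrary decisions

The incomparability theorem of [4] is proved for decisions in prefix order. We prove it for arbitrary decisions (Theorem 4.4). So the characterisation of Q-resolution in [4] could not have been obtained, even as a simulation, by changing the decision policy alone.

#### 1.1.4. Fewer conflicts for asserting schemes

For arbitrary asserting schemes, the simulation in [4] spends $O(n^2)$ conflicts per proof line. The same factor was recently obtained for propositional CDCL by Beame and Sun [3]. We need only $n$ conflicts per resolution step and per reduced literal (Theorem 7.2).

For CDCL this lowers the size bound from $O(n^3|\pi|)$ to $O(n^2|\pi|)$. With 1UIP learning, the extracted proof can be kept to $n|\pi|$ resolution steps (Theorem 7.3). This last bound is optimal up to a logarithmic factor, by a lower bound of Vinyals et al. [18].

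### 1.2. Organisation

Section 2 fixes notation, and Section 3 introduces the new decisions and proves them sound. Sections 4 and 5 contain the two lower bounds. The characterisation is proved in Section 6. Section 7 treats asserting schemes and propositional CDCL. Section 8 collects the resulting simulation order, and Section 9 lists open questions.

## 2. Preliminaries

### 2.1. Quantified formulas

A QCNF $\mathcal Q\cdot\phi$ consists of a quantifier prefix and a set of non-tautological clauses, its matrix. The level of a variable is the index of its quantifier block. We say that $y$ is *left of* $y'$ if it has smaller level, and we use the same words for literals. We write $y^1=y$ and $y^0=\bar y$.

Clauses are sets of literals, and $\bot$ is the empty clause. For a clause $C$, let $\bar C$ be the set of its negated literals, and let $C^\exists$ and $C^\forall$ be its existential and universal parts. A universal variable $u$ is *merged* in a set of literals if the set contains both $u$ and $\bar u$. The clause $\mathrm{red}(C)$ arises from $C$ by deleting every universal literal that is right of all existential literals of $C$.

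A proof system *p-simulates* another if proofs of the second can be translated into proofs of the first in polynomial time. Two systems that p-simulate each other are *p-equivalent*, written $\equiv_p$.

### 2.2. Resolution calculi

*Long-distance Q-resolution* starts from the clauses of the matrix and has two rules.

- **Reduction.** From $D$ derive $\mathrm{red}(D)$.
- **Resolution.** From $D\ni x$ and $E\ni\bar x$, with $x$ an existential literal, derive $C=(D\setminus\{x\})\cup(E\setminus\{\bar x\})$. The clause $C$ must not contain complementary existential literals, and the following condition must hold.

> **(L)** Every universal variable that occurs in both $D$ and $E$ and is merged in $C$ is right of $x$.

A refutation $\pi$ is a derivation of $\bot$, and $|\pi|$ is its number of clauses. The calculus is sound and complete for false QCNFs [2, 14]. *Q-resolution* is the fragment in which no variable is ever merged.

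**Definition 2.1.** A premise of a resolution step is *clean* if no variable left of the pivot is merged in it. A derivation is *one-sided* if each of its resolution steps has a clean premise.

### 2.3. QCDCL

We recall the model of [4]. A *trail* $\mathcal T$ is a sequence of literals over distinct variables, possibly followed by $\bot$, which marks a *conflict*. Each literal is either a *decision* or a *propagated* existential literal.

Let $A$ be a clause that $\mathcal T$ does not satisfy, and let $A|_{\mathcal T}$ be $A$ without its false literals. Let $p$ be an existential literal or $\bot$. Under the policy No-Red, $A$ *implies* $p$ if $A|_{\mathcal T}=(p)$. Under the policy Red, it implies $p$ if $\mathrm{red}(A|_{\mathcal T})=(p)$.

Each propagated literal is implied, under the preceding part of the trail, by a clause called its *antecedent*. The clause that implies $\bot$ is the *conflict clause*. A trail is *saturated* if no clause implies anything. Trails are extended *naturally*: a conflict is taken whenever one is available, and decisions are made only at saturated trails.

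There are four decision policies.

- Lev-Ord decides an unassigned variable of least level.
- Uni-Any decides an existential variable only when all universal variables left of it are assigned.
- Exi-Any (called Exi-Any-No-Red in [4]) decides a universal variable only if the decisions up to and including it have non-decreasing levels.
- Any imposes no condition.

*Conflict analysis* starts with $\mathrm{red}(A)$, where $A$ is the conflict clause, and visits the propagated literals $p$ from last to first. If the current clause contains $\bar p$, it is resolved with the reduced antecedent of $p$, and the result is reduced. The successive current clauses are *learnable*. A *learning scheme* selects one of them. We call the last one the *decision clause*.

A $\mathsf{QCDCL}^P_R$ refutation is a sequence of trails under the policies $P$ and $R$, each ending in a conflict. After each trail one learnable clause is added to the matrix, and the last learned clause is $\bot$. Each trail keeps an initial part of its predecessor and extends it naturally. Keeping the empty part is a *restart*.

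The *size* of a refutation is the total length of its trails. It bounds the number of resolution steps made in conflict analysis. Standard QCDCL is $\mathsf{QCDCL}^{\text{Lev-Ord}}_{\text{Red}}$.

## 3. Our framework: deciding merged literals

We extend $\mathsf{QCDCL}^{\text{Any}}_{\text{No-Red}}$ by two further ways of deciding a universal variable.

**Definition 3.1 (extended trails).** In an *extended trail* $\mathcal T$, a universal variable $u$ may be

- assigned by a literal decision $u$ or $\bar u$,
- *opened*, written $u^*$, or
- *reserved* for a clause $A$ of the current matrix in which $u$ is merged, written $u^A$.

Each variable still occurs at most once in $\mathcal T$.

Let $p$ be $\bot$ or an unassigned existential literal of a clause $A$. Then $A$ *implies* $p$ if all other existential literals of $A$ are false, and every $\ell\in A^\forall$, with variable $u$, satisfies one of the following.

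- **(D1)** $\bar\ell\in\mathcal T$.
- **(D2)** $u^*\in\mathcal T$, and $p$ is $\bot$ or is left of $u$.
- **(D3)** $u^A\in\mathcal T$.

Natural extension, conflict analysis, refutations and size are as in Section 2.3, and decisions may come in any order. This defines $\mathsf{QCDCL}^{\mathsf{merge}}$. Its fragment without reservations is $\mathsf{QCDCL}^{\mathsf{open}}$.

With literal decisions only, this notion of implication is exactly No-Red. Opening $u$ switches on reduction for the single variable $u$, a controlled form of the freely chosen reductions in [8]. Reservation is the new ingredient.

**Example 3.2.** Let $u$ and $v$ be universal variables left of the existential variable $z$. Suppose that $D=u\vee\bar u\vee z$ and $E=v\vee\bar v\vee\bar z$ have been learned. Under Red or No-Red, neither clause can ever propagate. In the extended trail
$$(\mathbf{u^D},z;\ \mathbf{v^*},\bot)$$
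the clause $D$ propagates $z$, and $E$ is the conflict clause. Conflict analysis resolves the two clauses and reduces the result to $\bot$.

**Proposition 3.3.** *Conflict analysis on an extended trail is a long-distance Q-resolution derivation. If the trail has no reservations, the derivation is one-sided. If it has only literal decisions, the derivation is in Q-resolution.*

*Proof.* Call the antecedents and the conflict clause the *used* clauses. They are pairwise distinct, since an antecedent contains a true existential literal once it has propagated.

Consider the step with pivot $p$, antecedent $A$ and current clause $K$. Apart from $p$, all existential literals in $A$ and $K$ are false under the trail. So the resolvent contains no complementary existential literals.

Let $u$ occur in both $A$ and $K$ and be merged in the resolvent. Its occurrences in $K$ come from used clauses other than $A$. By Definition 3.1, $u$ has been decided. It was not decided by a literal, since then the used clauses would contain only one literal of $u$. It was not reserved, since then only one used clause would contain $u$. Hence it was opened, and (D2) for $A$ shows that $u$ is right of $p$. This proves (L).

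Without reservations, a variable merged in $A$ satisfies (D2), so $A$ is clean. With literal decisions only, all universal literals of used clauses are false under one assignment, so nothing is merged. ∎

Thus $\mathsf{QCDCL}^{\mathsf{merge}}$ is sound, and its refutations can be checked in polynomial time. Completeness will follow from Theorem 6.5. The next lemma tells us what a trail learns.

We say that a set of decisions *fits* a clause $C$ if every decided literal lies in $\bar C$ and every opened or reserved variable is merged in $C$.

**Lemma 3.4.** *If an extended trail ends in a conflict and its decisions fit $C$, then its decision clause $K$ is a subclause of $\mathrm{red}(C)$.*

*Proof.* Resolving over $p$ introduces only existential literals that were falsified before $p$. Hence every existential literal of $K$ is the negation of a decision, and it lies in $C$. Every universal literal of $K$ comes from a used clause and satisfies one of (D1)–(D3), so it also lies in $C$. Finally, $K$ is reduced. Each of its universal literals is therefore left of an existential literal of $K\subseteq C$, and it survives in $\mathrm{red}(C)$. ∎

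For comparison, call a QCDCL system *Boolean* if it has the following two properties.

1. Its trails assign only truth values, and the antecedent of $p$ is a clause, not satisfied by the preceding trail, whose other literals are false or are universal and right of $p$.
2. Every resolution step in clause learning has the antecedent of its pivot, possibly reduced, as one premise.

The systems of [4, 8, 9, 10] are Boolean. The definition places no condition on decisions, on which reductions are used, or on cube and pure-literal propagation. It also allows universal literals to be propagated.

**Lemma 3.5.** *Clause learning in a Boolean QCDCL system produces one-sided derivations.*

*Proof.* Suppose that $u$ is left of $p$ and merged in the antecedent of $p$. If $u$ is assigned before $p$, the antecedent is satisfied. Otherwise the literal $u$ is neither false nor right of $p$. Both cases contradict the first property. ∎

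## 4. Separating QCDCL from Q-resolution for every decision policy

We show that forced reductions in propagation can prevent all useful reductions in learning. This is also the reason for building Definition 3.1 on No-Red. Our starting point is the completion principle of Janota and Marques-Silva [13].

**Definition 4.1.** For $n\ge2$, the formula $\mathtt{CR}_n$ has the prefix $\exists (x_{ij})_{i,j\in[n]}\,\forall z\,\exists a_1\dots a_n b_1\dots b_n$. Its clauses are
$$x_{ij}\vee z\vee a_i,\qquad \bar x_{ij}\vee\bar z\vee b_j\qquad(i,j\in[n])$$
and the two *long axioms* $\bar a_1\vee\dots\vee\bar a_n$ and $\bar b_1\vee\dots\vee\bar b_n$.

The formula $\mathtt{Lock}_n$ is obtained by putting $\exists g\,\forall w$ in front of this prefix and adding a variable $h$ to its last block. Its clauses are
$$(h),\qquad g\vee\bar w\vee\bar h,\qquad C\vee w\vee\bar g\vee\bar h\quad(C\in\mathtt{CR}_n).$$

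A *reductionless refutation* is a long-distance derivation, without reduction steps, of a clause that has no existential literals. Peitl, Slivovsky and Szeider [16] showed that $\mathtt{CR}_n$ is hard for such refutations. We include a proof of the bound we need.

**Lemma 4.2 (cf. [16]).** *Every reductionless refutation of $\mathtt{CR}_n$ has at least $2^n$ resolution steps.*

*Proof.* Discard all clauses not needed for the last one. Call the variables $a_i$ and $b_j$ *inner*. Universal literals never disappear, and the two long axioms cannot be resolved with each other. So the long axioms are the only clauses without the variable $z$. By (L), a clause in which $z$ is merged can be resolved over an inner pivot only with a long axiom.

We claim that a clause in which $z$ is merged has no inner literal. Otherwise, follow a path from it to the last clause. The variable $z$ stays merged, and some step on the path has an inner pivot. Every such step removes a positive inner literal and introduces $n-1\geq1$ negative ones. No later step on the path can remove these, a contradiction.

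A clause with a positive $x$-literal contains $z$, and a clause with a negative $x$-literal contains $\bar z$. So $z$ is merged in every resolvent over an $x$-pivot. By the claim, neither this resolvent nor its premises have inner literals. Hence every clause with an inner literal is derived using inner pivots only.

Given an assignment to the $x$-variables, take the first clause that has no inner literals and whose $x$-literals are all false. It is not an axiom. Its pivot is not an $x$-variable, since then one of its premises would qualify earlier. So it is derived using inner pivots only, from axioms whose inner parts are jointly unsatisfiable. These include an axiom containing $a_i$ for every $i$, or an axiom containing $b_j$ for every $j$.

The clause therefore has at least $n$ distinct $x$-literals, and it serves at most a fraction $2^{-n}$ of all assignments. Thus there are at least $2^n$ resolvents. ∎

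**Proposition 4.3.** *$\mathtt{Lock}_n$ has Q-resolution refutations of length $O(n^2)$, but its $\mathsf{QCDCL}^{\text{Any}}_{\text{Red}}$ refutations have size at least $2^n$.*

*Proof.* For the upper bound, resolve the first two clauses and reduce to obtain $(g)$. Then derive $C\vee w$ for every $C\in\mathtt{CR}_n$. For each $j$, resolve away all $a_i$ to obtain $\bigvee_i x_{ij}\vee z\vee w$, and reduce $z$. Resolving away the $x_{ij}$ gives $\bar z\vee b_j\vee w$. The second long axiom now yields $\bar z\vee w$, which reduces to $\bot$.

For the lower bound, call the existential variables of $\mathtt{CR}_n$ *core* variables. Consider the trails up to and including the first one whose learned clause has no core literal. We show by induction that, during these trails, every clause of the matrix other than $(h)$ and $g\vee\bar w\vee\bar h$ contains a core literal and is of one of two types.

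1. It has the form $C\vee w\vee\bar g\vee\bar h$. Here $C$ is derived from $\mathtt{CR}_n$, without reduction, by the core-pivot steps made so far, with the literals $w,\bar g,\bar h$ erased.
2. The variable $w$ is merged in it.

This holds initially. A clause of either type implies nothing while $w$ and all core variables are unassigned, because its core literal blocks the reduction of $w$. Hence every trail begins with $h$, implied by $(h)$, and then $g$, implied by $g\vee\bar w\vee\bar h$.

All later propagated literals are core literals, so they are right of $w$. Their antecedents contain the literal $w$, which must therefore be false. In particular, these antecedents are of type 1.

Suppose that the conflict clause is of type 2. Then $w$ is unassigned, so no core literal was propagated. Conflict analysis keeps all core literals of the conflict clause, and thus also $w$ and $\bar w$. The learned clause is of type 2.

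Suppose that the conflict clause is of type 1. The analysis first resolves over core pivots with clauses of type 1. No reduction applies during these steps, since $\bar h$ is present. The only remaining steps are the one over $g$, which adds $\bar w$, and the one over $h$. Neither changes the core literals. So a learned clause with a core literal is of type 1 or 2, which completes the induction.

When a clause without core literals is learned, the conflict clause must be of type 1. The core-pivot steps then form a reductionless refutation of $\mathtt{CR}_n$, and Lemma 4.2 applies. ∎

**Theorem 4.4.** *For each $P\in\{\text{Lev-Ord},\text{Uni-Any},\text{Any}\}$, the systems $\mathsf{QCDCL}^P_{\text{Red}}$ and Q-resolution are incomparable, with exponential separations in both directions.*

*Proof.* Every trail under $P$ is allowed under Any, so Proposition 4.3 gives one direction. Every Lev-Ord trail is allowed under $P$. The formulas $\mathtt{QParity}_n$ have polynomial-size $\mathsf{QCDCL}^{\text{Lev-Ord}}_{\text{Red}}$ refutations [4, Section 4] and require exponential-size Q-resolution refutations [6]. This gives the other direction. ∎

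Proposition 4.3 uses the fact that, in the model of [4], literals propagated before the first decision are analysed like all others. A solver that simplifies the formula by these literals would remove the gadget. The lower bound in the next section does not depend on this feature.

## 5. Hard formulas for Boolean QCDCL

We take two copies of the equality formulas of Beyersdorff, Blinkhorn and Hinde [20] and let an innermost variable switch between them.

**Definition 5.1.** The formula $\mathtt{SwitchEq}_n$ has the prefix
$$\exists x_1\dots x_n\ \forall u_1\dots u_n v_1\dots v_n\ \exists s_1\dots s_n t_1\dots t_n z$$
and, for $i\in[n]$ and $b\in\{0,1\}$, the clauses
$$\begin{aligned}F_i^b&=x_i^b\vee u_i^b\vee s_i\vee z,&\qquad F&=\bar s_1\vee\dots\vee\bar s_n\vee z,\\ G_i^b&=x_i^b\vee v_i^b\vee t_i\vee\bar z,& G&=\bar t_1\vee\dots\vee\bar t_n\vee\bar z.\end{aligned}$$

**Proposition 5.2.** *$\mathtt{SwitchEq}_n$ has a tree-like long-distance refutation with $4n+1$ resolution steps and one reduction.*

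*Proof.* Resolving $F_i^0$ with $F_i^1$ gives $u_i\vee\bar u_i\vee s_i\vee z$. Resolve these $n$ clauses successively with $F$ to obtain $z\vee\bigvee_i(u_i\vee\bar u_i)$. In the same way, derive $\bar z\vee\bigvee_i(v_i\vee\bar v_i)$. Resolve over $z$ and reduce. In every step over $s_i$, $t_i$ or $z$, the premises share no universal variable, so (L) holds. ∎

The lower bound rests on the following observation. The last step that removes innermost variables needs a premise with a single innermost literal. Such a premise must mention all $u_i$ or all $v_i$. If nothing is merged in it, it is useful for at most two assignments to the first block.

**Theorem 5.3.** *Every one-sided refutation of $\mathtt{SwitchEq}_n$ has at least $2^{n-1}$ resolution steps. This remains true if universal pivots are allowed, and if a reduction may delete only some of the reducible literals.*

*Proof.* Call the variables of the last block *inner*, and call a clause *outer* if it has no inner literal. All universal variables are left of all inner variables. So every step over an inner pivot has a premise in which nothing is merged. Fix one such premise for each of these steps.

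Let $\sigma\in\{0,1\}^n$. Call a clause *relevant* if all its $x$-literals have the form $x_i^{\sigma_i}$. The relevant axioms are $F$, $G$, the $F_i^{\sigma_i}$ and the $G_i^{\sigma_i}$. If a relevant clause is derived over the pivot $x_i$, then the premise containing $x_i^{\sigma_i}$ is relevant. For every other rule, all premises of a relevant clause are relevant.

The empty clause is relevant and outer. Let $C_\sigma$ be the first relevant outer clause. It is not an axiom. It must be derived over an inner pivot, since otherwise it would have a relevant outer premise. Let $K_\sigma$ be the fixed premise of this step. It is relevant and has exactly one inner literal.

**Claim.** For every relevant clause $K$ before $C_\sigma$, there is a set $S(K)$ of relevant axioms such that

1. all universal literals of these axioms occur in $K$, and
2. their inner parts together entail the inner part of $K$.

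We prove the claim by induction along the refutation.

- If $K$ is an axiom, take $S(K)=\{K\}$.
- By the choice of $C_\sigma$, the clause $K$ is not outer. So a reduction step deriving $K$ deletes nothing, and we keep the set of its premise.
- For an inner pivot, take the union of the sets of the two premises.
- For the pivot $x_i$, take the set of the relevant premise. All universal and inner literals of that premise remain in $K$.
- For the pivot $u_i$, take the set of the premise whose pivot literal is $u_i^{1-\sigma_i}$. This is the only literal that the premise loses, and it occurs in no relevant axiom. The pivot $v_i$ is handled in the same way.

This proves the claim.

Suppose that $S(K_\sigma)$ omits some $F_i^{\sigma_i}$ and also some $G_j^{\sigma_j}$. Then the inner parts of its axioms are satisfied by each of the following assignments:

- $z=0$, $s_i=0$, all other $s$-variables $1$, and the $t$-variables arbitrary;
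- $z=1$, $t_j=0$, all other $t$-variables $1$, and the $s$-variables arbitrary.

Every inner literal is false under one of these assignments. As $K_\sigma$ has only one inner literal, this contradicts part 2 of the claim.

By part 1, the clause $K_\sigma$ therefore contains all of $u_1^{\sigma_1},\dots,u_n^{\sigma_n}$ or all of $v_1^{\sigma_1},\dots,v_n^{\sigma_n}$. Nothing is merged in $K_\sigma$, so this can hold for at most two vectors $\sigma$. Hence each resolution step derives $C_\sigma$ for at most two of the $2^n$ vectors. ∎

**Corollary 5.4.** *Every Boolean QCDCL system needs at least $2^{n-1}$ resolution steps to refute $\mathtt{SwitchEq}_n$. In particular, none of them simulates even tree-like long-distance Q-resolution. Modified long-distance Q-resolution is exponentially weaker than long-distance Q-resolution.*

*Proof.* Combine Lemma 3.5, Proposition 5.2 and Theorem 5.3. For the last statement, the modified calculus is a fragment of the full one and is p-equivalent to one of the Boolean QCDCL systems of [8]. ∎

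## 6. A QCDCL system equivalent to long-distance Q-resolution

Forced propagation can prevent a solver from learning a given clause. As in [1, 4, 8, 17], we show that the solver can then do without that clause.

To handle merged literals, we make all existential decisions first. Up to that point only clauses without universal literals can propagate. So a clause that cannot be learned is blocked for a purely propositional reason, and this reason is independent of how universal variables are treated later.

Throughout, $\psi$ is the current matrix, including the learned clauses. Every trail starts with a restart.

**Definition 6.1.** Let $\alpha$ be a set of literals without complementary pairs. Its *closure* $\mathrm{cl}(\alpha)$ is the least superset of $\alpha$ with the following property: if $A\in\psi$, $p\in A^\exists$, and the set contains the negations of all other literals of $A$, then it contains $p$.

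The set $\alpha$ is *contradictory* if $\bar A\subseteq\mathrm{cl}(\alpha)$ for some $A\in\psi$. A clause $C$ is *settled* if $\psi$ contains a subclause of $C$ or if $\overline{C^\exists}$ is contradictory.

Closures grow with $\alpha$ and with $\psi$, so a settled clause stays settled. If $\beta\subseteq\mathrm{cl}(\alpha)$ and $\beta$ is contradictory, then so is $\alpha$. If $\alpha$ is not contradictory, then $\mathrm{cl}(\alpha)$ has no complementary pair. All these notions can be computed in polynomial time.

To *decide $\alpha$* means to build a natural trail by deciding the literals of $\alpha$ one at a time, skipping those whose variable is already assigned.

**Lemma 6.2.** *Suppose that $\alpha$ is not contradictory.*

1. *Deciding $\alpha$, in any order, gives a saturated trail without conflict whose literals are exactly $\mathrm{cl}(\alpha)$.*
2. *If the variable of $\ell$ is unassigned in this trail and $\alpha\cup\{\ell\}$ is contradictory, then deciding $\ell$ next leads to a conflict.*

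*Proof.* Every literal placed on the trail lies in $\mathrm{cl}(\alpha)$. So no conflict occurs, and no literal of $\alpha$ becomes false. A saturated trail with only literal decisions falsifies no clause and has the property in Definition 6.1. It therefore contains the closure of each of its subsets, and none of its subsets is contradictory. Both statements follow. ∎

For a set $B$ of universal literals, we define a set $\Delta(B)$ of decisions. It opens every variable that is merged in $B$, and it assigns false to every other literal of $B$. If $B\subseteq C$, then $\Delta(B)$ fits $C$. Universal variables are never propagated, so propagation cannot block these decisions.

**Lemma 6.3.** *Suppose that $\alpha=\overline{C^\exists}$ is not contradictory. Let $A\in\psi$ satisfy $A^\forall\subseteq C$ and $\overline{A^\exists}\subseteq\mathrm{cl}(\alpha)$. Then a subclause of $\mathrm{red}(C)$ can be learned from one trail without reservations.*

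*Proof.* Decide $\alpha$. By Lemma 6.2, all existential literals of $A$ are now false. Make the decisions $\Delta(A^\forall)$, stopping if a conflict occurs. Once all of them are made, $A$ implies $\bot$, so a conflict does occur. The decisions fit $C$, and Lemma 3.4 applies. ∎

The next lemma simulates a resolution step.

**Lemma 6.4.** *Let $C$ be a long-distance resolvent of two settled clauses. Then $C$ can be settled with at most two conflicts. If one premise is clean, no reservation is needed.*

*Proof.* Let the premises be $D\ni x$ and $E\ni\bar x$, and put $\alpha=\overline{C^\exists}$. The variable of $x$ does not occur in $C$. We stop as soon as $C$ is settled, so we may assume at each stage that $\alpha$ is not contradictory.

*Case 1: one of $\overline{D^\exists}$ and $\overline{E^\exists}$ is contradictory.* By symmetry, let it be $\overline{D^\exists}$. Then $\alpha\cup\{\bar x\}$ is contradictory, and hence $\bar x\notin\mathrm{cl}(\alpha)$.

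If also $x\notin\mathrm{cl}(\alpha)$, decide $\alpha$ and then $\bar x$. By Lemma 6.2 this gives a conflict, and by Lemma 3.4 we learn a subclause of $C^\exists\cup\{x\}$. Either this clause settles $C$, or it puts $x$ into $\mathrm{cl}(\alpha)$.

So after at most one conflict we may assume that $x\in\mathrm{cl}(\alpha)$. It follows that $\overline{E^\exists}\subseteq\mathrm{cl}(\alpha)$, and thus $\overline{E^\exists}$ is not contradictory. Since $E$ is settled, $\psi$ contains a subclause $E'$ of $E$. Lemma 6.3 with $A=E'$ settles $C$ with one more conflict.

*Case 2: $\psi$ contains subclauses $D'\subseteq D$ and $E'\subseteq E$.* Name the premises so that $D$ is clean if either of them is. Since $C$ is not settled, we have $x\in D'$ and $\bar x\in E'$.

Let $R$ be the set of variables that are merged in $D'$ and left of $x$. If $D$ is clean, then $R$ is empty. Every variable of $R$ is merged in $C$, so by (L) it does not occur in $E$. Let $B$ consist of the universal literals of $D'$ and $E'$ whose variables are not in $R$.

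Decide $\alpha$, then reserve every variable of $R$ for $D'$, and then make the decisions $\Delta(B)$. Stop if a conflict occurs. All these decisions fit $C$. By Lemma 3.4, it suffices to show that a conflict occurs.

Suppose that it does not. We then reach a saturated trail in which all the above decisions have been made. All existential literals of $D'$ and $E'$ are false, except possibly $x$ and $\bar x$.

Every opened variable $u$ that occurs in $D'$ is right of $x$. Indeed, $u$ is merged in $B\subseteq C$. If $u$ occurs in $E'$, the assertion is (L). Otherwise $u$ is merged in $D'$, and the assertion holds because $u\notin R$.

Thus every universal literal of $D'$ satisfies one of (D1)–(D3), both for $p=x$ and for $p=\bot$. Every universal literal of $E'$ satisfies (D1) or (D2) for $p=\bot$. There are now three possibilities:

- if $x$ is unassigned, then $D'$ implies $x$;
- if $x$ is false, then $D'$ implies $\bot$;
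- if $x$ is true, then $E'$ implies $\bot$.

Each of them contradicts saturation. ∎

**Theorem 6.5.** *Every long-distance Q-resolution refutation $\pi$ of a QCNF in $n$ variables can be transformed in polynomial time into a $\mathsf{QCDCL}^{\mathsf{merge}}$ refutation with at most $2|\pi|$ conflicts and size at most $2(n+1)|\pi|$. If $\pi$ is one-sided, no reservations are used. Consequently,*
$$\mathsf{QCDCL}^{\mathsf{merge}}\equiv_p\text{long-distance Q-resolution},$$
*and $\mathsf{QCDCL}^{\mathsf{open}}$ is p-equivalent to its one-sided fragment.*

*Proof.* We settle the clauses of $\pi$ in order, always learning the decision clause, and we stop if $\bot$ is learned.

Axioms are settled from the start. A resolvent is settled with at most two conflicts by Lemma 6.4.

Now let $C=\mathrm{red}(D)$, so that $C^\exists=D^\exists$. If $\overline{D^\exists}$ is contradictory, then $C$ is already settled. Otherwise $\psi$ contains a subclause $D'$ of $D$. Lemma 6.3, applied to the clause $D$ with $A=D'$, learns a subclause of $\mathrm{red}(D)=C$ from one trail.

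In the end $\bot$ is settled, which means that the empty set is contradictory. Propagation alone then reaches a conflict, and its decision clause is $\bot$ by Lemma 3.4.

Since $\pi$ contains an axiom, there are at most $2(|\pi|-1)+1$ trails. Each has at most $n+1$ entries, and each is found in polynomial time. The converse simulations follow from Proposition 3.3. ∎

The statement about $\mathsf{QCDCL}^{\mathsf{open}}$ is the counterpart, in our model, of the characterisation in [8]. By Theorem 5.3, reservations cannot be dispensed with. With them, $\mathtt{SwitchEq}_n$ is refuted after $O(n)$ conflicts.

## 7. Asserting schemes and the propositional correspondence

We return to the system $\mathsf{QCDCL}^{\text{Exi-Any}}_{\text{No-Red}}$ from the characterisation in [4].

A nonempty learnable clause is *asserting* if it implies a literal or $\bot$ under an initial part of the trail that ends before the last decision. A scheme is *asserting* if it selects an asserting clause or $\bot$ whenever one is learnable. Under the policies Exi-Any and No-Red, one always is [4, Section 3].

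The argument in [4] lets the decision level of every variable fall one step at a time, which costs $O(n^2)$ conflicts. We save a factor of $n$ by stopping as soon as a conflict would occur before the last decision.

**Lemma 7.1.** *Let $C$ be a non-tautological clause and let $\ell$ be a literal whose variable does not occur in $C$. Suppose that $\ell$ is existential or has level at least that of every literal of $C$, and that $\bar C\cup\{\bar\ell\}$ is contradictory. Under any asserting scheme, after at most $n$ conflicts one of the following holds: $\bot$ has been learned, $\bar C$ is contradictory, or $\ell\in\mathrm{cl}(\bar C)$.*

*Proof.* While none of these holds, we perform the following round. Put $\tau=\mathrm{cl}(\bar C)$. We have $\ell\notin\tau$. We also have $\bar\ell\notin\tau$, since otherwise $\bar C$ would be contradictory. Decide $\bar C$ in level order, and then decide $\bar\ell$. This respects Exi-Any. By Lemma 6.2, the trail before the last decision consists of $\tau$, and a conflict follows that decision.

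Let $K\ne\bot$ be the learned clause. Under No-Red, the whole trail falsifies $K$. Since $K$ is asserting, $\tau$ falsifies all of $K$ except possibly one existential literal $p$. If $\tau$ falsifies all of $K$, then $\bar C$ becomes contradictory. Otherwise $p$ is unassigned in $\tau$ and now enters $\mathrm{cl}(\bar C)$.

So $|\tau|$ increases strictly from round to round. Since $0\le|\tau|\le n-1$, there are at most $n$ rounds. ∎

**Theorem 7.2.** *Let $\pi$ be a Q-resolution refutation of a QCNF in $n$ variables. Suppose that $\pi$ has $s$ resolution steps and that its reductions delete $r$ literals in total. For every asserting scheme there is a $\mathsf{QCDCL}^{\text{Exi-Any}}_{\text{No-Red}}$ refutation that uses this scheme and has at most $n(s+r)+1$ conflicts.*

*Proof.* We make $\bar C$ contradictory for each clause $C$ of $\pi$ in turn, stopping if $\bot$ is learned. For axioms there is nothing to do.

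Let $C$ be the resolvent of $D\ni x$ and $E\ni\bar x$. The set $\bar C\cup\{\bar x\}$ contains $\bar D$, so it is contradictory. Apply Lemma 7.1 with $\ell=x$. If it ends with $x\in\mathrm{cl}(\bar C)$, then $\bar E\subseteq\mathrm{cl}(\bar C)$. So $\bar C$ is contradictory in this case too.

For a reduction step, delete the literals one at a time in order of non-increasing level, and apply Lemma 7.1 to each. A universal literal never enters a closure by propagation. Each application therefore makes the negation of the shorter clause contradictory.

Finally the empty set is contradictory, and a trail without decisions reaches a conflict. This trail has no asserting clause, so the scheme learns $\bot$. ∎

Since $s+r\le n|\pi|$, this is never worse than the bound of $O(n^2|\pi|)$ conflicts in [4]. It is better by a factor of $n$ when reductions delete a bounded number of literals on average, and in particular for propositional formulas. For these, the *1UIP scheme* selects the first asserting clause of the analysis.

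**Theorem 7.3.** *Let $\pi$ be a resolution refutation of a CNF in $n$ variables.*

1. *For every asserting scheme, CDCL has a refutation with at most $n|\pi|$ conflicts and size $O(n^2|\pi|)$.*
2. *For the 1UIP scheme, the order of propagation can be chosen so that all conflict analyses together make at most $n|\pi|$ resolution steps.*

*Proof.* Part 1 is Theorem 7.2 with $r=0$ and $s\le|\pi|-1$.

For part 2, we show that one application of Lemma 7.1 needs at most $n$ resolution steps in total. Consider a round, and let $q_0=\bar\ell,q_1,\dots,q_k$ be the literals of its last decision level, in order. The 1UIP clause contains exactly one literal $\bar q_j$ of this level, and its derivation resolves only over literals among $q_{j+1},\dots,q_k$. So the round costs at most $k-j$ steps. Afterwards $\bar q_j\in\mathrm{cl}(\bar C)$.

If there is another round, then $j\ge1$. After deciding $\bar C$ and $q_0$, propagate $q_1,q_2,\dots$ with their previous antecedents. Skip those that are already true, and stop at the first conflict. This is a natural trail, because the new closure contains the old one. Thus, when we reach a literal $q_i$ that is not true, its previous antecedent is unit or falsified. A conflict occurs at the latest when we reach $q_j$, which is false.

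The new round therefore has at most $j-1$ propagated literals in its last level. The costs of the rounds telescope, and their sum is at most $n$. The final trail, which has no decisions, costs at most $n$ further steps. The total is at most $ns+n\le n|\pi|$. ∎

Vinyals et al. [18] construct CNFs with $O(m\log m)$ variables and resolution refutations of length $O(m\log m)$, for which proofs produced with asserting learning have length $\Omega(m^2\log m)$. So the factor $n$ in part 2 cannot be replaced by $o(n/\log n)$. They also prove linear overhead, with a related amortisation argument, for proof systems that contain the 1UIP proofs. Part 2 achieves it for CDCL with 1UIP itself.

## 8. The resulting simulation order

Write $P<P'$ if $P'$ p-simulates $P$ and is exponentially separated from it.

**Corollary 8.1.** *We have*
$$\text{Q-resolution}\ \equiv_p\ \mathsf{QCDCL}^{\text{Any}}_{\text{No-Red}}\ <\ \mathsf{QCDCL}^{\mathsf{open}}\ <\ \mathsf{QCDCL}^{\mathsf{merge}}\ \equiv_p\ \text{long-distance Q-resolution}.$$
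*Moreover, $\mathsf{QCDCL}^{\text{Any}}_{\text{Red}}<\mathsf{QCDCL}^{\mathsf{open}}$, and $\mathsf{QCDCL}^{\text{Any}}_{\text{Red}}$ is incomparable with Q-resolution.*

*Proof.* The first equivalence is from [4], and the second is Theorem 6.5. By Lemma 3.5 and Theorem 6.5, $\mathsf{QCDCL}^{\mathsf{open}}$ p-simulates both $\mathsf{QCDCL}^{\text{Any}}_{\text{No-Red}}$ and $\mathsf{QCDCL}^{\text{Any}}_{\text{Red}}$. These two systems are exponentially separated from each other in both directions by Theorem 4.4, so both simulations are strict. The formulas $\mathtt{SwitchEq}_n$ separate $\mathsf{QCDCL}^{\mathsf{open}}$ from $\mathsf{QCDCL}^{\mathsf{merge}}$. ∎

## 9. Conclusion

QCDCL learns clauses in long-distance Q-resolution, but with Boolean trails it reaches only an exponentially weaker fragment of that calculus. Allowing the solver to decide merged literals closes this gap exactly. As with the propositional equivalence, this is a statement about the existence of short runs. It does not provide a heuristic for finding them.

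Three questions remain open.

- Is there a QCDCL system that simulates long-distance Q-resolution under every asserting learning scheme?
- Dependency learning [15] also lets a clause propagate despite an unassigned universal variable further left, so Lemma 3.5 does not cover it. Does it simulate long-distance Q-resolution?
- Can $s+r$ be replaced by $|\pi|$ in Theorem 7.2?
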